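\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb}

\newcommand{\stl}{\vspace{3mm}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\F}{{\bf F}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\var}{\mathrm{var}}

\newtheorem{theo}{\sc Theorem}[section]
\newtheorem{prop}[theo]{\sc Proposition}
\newtheorem{lemm}[theo]{\sc Lemma}
\newtheorem{coro}[theo]{\sc Corollary}
\newtheorem{nota}[theo]{\sc Notation}
\newtheorem{rema}[theo]{\sc Remark}
\newtheorem{exem}[theo]{\sc Example}

\newenvironment{demo}[1][Proof]{\noindent{\it #1.}}{$\square$\par\stl}

\begin{document}

\begin{center}{\bf Bernstein polynomials and complete intersections

which are topological manifolds}\footnote{{\it 2020 Mathematics Subject
Classification:} 32S40, 32S50, 32S60, 32C38, 14B05.

{\it Keywords:} Bernstein-Sato polynomials, homology manifolds, topological
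manifolds, complete intersections, vanishing cycles.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\sc Abstract}.
Let $Y$ be a reduced complete intersection in a complex manifold, with
arbitrary singularities. We give criteria, in terms of ${\cal D}$-modules over
$\C$, for $Y$ to be a homology manifold over any given field and, when
$\dim Y\neq 2$, for $Y$ to be a topological manifold. A hypersurface of
dimension other than $2$ is a topological manifold if and only if the
denominator of each root of its reduced Bernstein polynomial has at least two
distinct prime factors. In any codimension, the answer is given by one integer,
obtained from the determinants of a complex of iterated vanishing cycle modules.

\section{Introduction}

Throughout, $X$ is a complex manifold of dimension $n\geq 2$, and ${\cal O}$,
${\cal D}$ are the stalks of ${\cal O}_X$, ${\cal D}_X$ at a point $x$. Let
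$h=(h_1,\ldots,h_p):(X,x)\to(\C^p,0)$ define a reduced complete intersection
$Y$ of dimension $d=n-p\geq 1$. We write ${\cal R}_h=H^p_{[Y]}({\cal O}_X)_x$,
and $\delta_h\in{\cal R}_h$ for the class of $1/h_1\cdots h_p$.

Let $A$ be $\Z$ or a field. The space $Y$ is an {\em $A$-homology manifold} if
$$H_*(Y,Y-\{y\};A)\cong H_*(\R^{2d},\R^{2d}-\{0\};A)$$
for all $y\in Y$. We say that the germ $(Y,x)$ has a property when some
neighbourhood of $x$ has it. For $A=\Q$, the condition means that ${\cal R}_h$
equals the intersection homology ${\cal D}$-module of Brylinski-Kashiwara.
T. Torrelli characterized it by Bernstein functional equations. For a
hypersurface, his result involves the reduced Bernstein polynomial
$\tilde b_f(s)=b_f(s)/(s+1)$, whose roots are rational (\cite{K1}).

\begin{theo}[\cite{To}] \label{thT}
The germ of hypersurface defined by a reduced $f\in{\cal O}$ is a $\Q$-homology
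manifold if and only if no root of $\tilde b_f(s)$ is an integer.
\end{theo}

Behind this lies an older question: {\sl when is a singular space a topological
manifold?} A singular normal surface never is (D. Mumford \cite{Mu}), but
E. Brieskorn found isolated examples in higher dimensions (\cite{Bri}). For an
isolated hypersurface singularity with $d\neq 2$, J. Milnor showed that the
condition is $\Delta(1)=\pm1$, where $\Delta$ is the characteristic polynomial
of the monodromy (\cite{Mi}, Theorem 8.5). H. Hamm studied certain isolated
complete intersections in the same spirit (\cite{Ha2}).

For non-isolated hypersurface singularities, R. Randell \cite{Ra} and D. Massey
\cite{Ma1} showed that $Y$ is a homology manifold over a field $k$ if and only if
$1$ is not an eigenvalue of the monodromy on the reduced cohomology of any local
Milnor fibre, with coefficients in $k$. For $k=\F_\ell$, this involves the
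torsion in the cohomology of these fibres, which disappears over $\C$. The
recent refinements of Theorem \ref{thT} in \cite{DOR}, \cite{DP} concern rational
coefficients.

\stl

We prove that the Bernstein polynomial nevertheless settles the question.

\begin{theo} \label{thA}
Let $f\in{\cal O}$ be a reduced equation of a germ of hypersurface $(Y,x)$, with
arbitrary singularities.
\begin{enumerate}
\item Let $\ell$ be a prime number. Then $(Y,x)$ is an $\F_\ell$-homology manifold
if and only if $\tilde b_f(s)$ has no root in $\Z[1/\ell]$.
\item Assume that $\dim Y\neq 2$. Then $(Y,x)$ is a topological manifold if and
only if the denominator of each root of $\tilde b_f(s)$, written in lowest terms,
has at least two distinct prime factors.
\end{enumerate}
\end{theo}

\begin{exem}{\em
Let $g$ be the determinant of a generic symmetric matrix of size $m\geq 3$. The
roots of $\tilde b_g(s)$ are $-3/2,-2,\ldots,-(m+1)/2$. By the Thom-Sebastiani
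theorem for vanishing cycles (\cite{Sch}) and Lemma \ref{lemeig} below, the
denominators of the roots are $15$ and $30$ for $y^3+z^5+g$. This hypersurface is
therefore a topological manifold. For $y^2+z^3+g$ they are $3$ and $6$, so we get
a homology manifold over exactly the fields of characteristic other than $3$.}
\end{exem}

We turn to higher codimensions. If $(h,f)$ defines a complete intersection, let
$b_f(\delta_h,s)$ be the monic polynomial of least degree such that
$$b_f(\delta_h,s)\,\delta_hf^s\in{\cal D}[s]\,\delta_hf^{s+1}.$$
It is divisible by $s+1$ (\cite{To}), and $\tilde b_f(\delta_h,s)$ denotes the
quotient. This gives a criterion when the ambient space is already known to be a
homology manifold.

\begin{prop} \label{proprel}
Let $(h,f)$ define a reduced complete intersection $(Y,x)$ of positive dimension.
Assume that $(h^{-1}(0),x)$ is an $\F_\ell$-homology manifold. Then $(Y,x)$ is one
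if and only if $\tilde b_f(\delta_h,s)$ has no root in $\Z[1/\ell]$.
\end{prop}

Without this assumption, the roots of these polynomials may miss the relevant
primes altogether (Example \ref{exA}). To treat every complete intersection, we
keep the operators which underlie them. A function $g$ gives exact functors
$\Psi_g$, $\Phi_g$ on regular holonomic ${\cal D}_X$-modules, and natural morphisms
$\can:\Psi_g\to\Phi_g$, $\var:\Phi_g\to\Psi_g$ (see part \ref{partrap}). For
$I\subset\{1,\ldots,p\}$, put
$${\cal M}_I=\Theta_p\cdots\Theta_1({\cal O}_X),\qquad
\Theta_i=\left\{\begin{array}{ll}\Phi_{h_i}&\mbox{if }i\in I,\\
\Psi_{h_i}&\mbox{if }i\notin I,\end{array}\right.$$
and ${\cal M}^r=\bigoplus_{|I|=r}{\cal M}_I$. With Koszul signs, the morphisms
$\can$ and $\var$ define differentials $u:{\cal M}^r\to{\cal M}^{r+1}$ and
$v:{\cal M}^{r+1}\to{\cal M}^r$. We join them through ${\cal M}^0$ and obtain a
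complex in degrees $1-p,\ldots,p$:
\begin{equation} \label{eqC}
{\cal C}_h:\quad {\cal M}^p\xrightarrow{\,v\,}\cdots\xrightarrow{\,v\,}{\cal M}^1
\xrightarrow{\,uv\,}{\cal M}^1\xrightarrow{\,u\,}\cdots\xrightarrow{\,u\,}{\cal M}^p .
\end{equation}
For an irreducible analytic germ $S\subset(X,x)$, let $\mu_S({\cal M})$ be the
Morse group of ${\cal M}$ along $S$. It is a complex vector space, whose dimension
is the multiplicity of $T^*_SX$ in the characteristic cycle of ${\cal M}$.

\begin{nota} \label{notaD}
If $\mu_S({\cal C}_h)$ is exact, $D_S(h)$ is the absolute value of its
determinant, computed with the same basis in the two copies of each
$\mu_S({\cal M}^r)$. Otherwise $D_S(h)=0$. We put $D(h)=\prod_SD_S(h)$.
\end{nota}

The two copies lie in degrees $1-r$ and $r$, of opposite parities. Hence $D_S(h)$
does not depend on the bases, and no integral structure enters its definition.
Almost all the complexes $\mu_S({\cal C}_h)$ are zero, so the product is finite.

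\begin{theo} \label{thB}
Let $h$ define a reduced complete intersection $(Y,x)$ of dimension $d\geq1$, with
arbitrary singularities.
\begin{enumerate}
\item The numbers $D_S(h)$ are integers, independent of the equations $h$ of $Y$.
\item $(Y,x)$ is a homology manifold over a field $k$ if and only if $D(h)\neq0$
in $k$.
\item If $d\neq2$, the points of $Y$ near $x$ which have no Euclidean
neighbourhood form the union of the $S$ such that $D_S(h)\neq1$. In particular,
$(Y,x)$ is a topological manifold if and only if $D(h)=1$.
\item If the singularity is isolated, with link $L$, then $D(h)$ is the order of
$\tilde H_{d-1}(L,\Z)$, an infinite order being counted as $0$.
\end{enumerate}
\end{theo}

For an isolated hypersurface singularity, $D(h)$ is Milnor's $|\Delta(1)|$.

\stl

The tools are classical. For $p=1$, the complex (\ref{eqC}) is the form of the
Wang sequence used in \cite{Ma1}. The freeness of the integral Morse groups of
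vanishing cycles appears in Massey's work (\cite{Ma2}, \cite{Ma3}). The passage
from homology manifolds to manifolds rests on the theorem of J. Cannon and
R. Edwards. What we add is the complex (\ref{eqC}), whose determinant can be
computed over $\C$ and yet measures exactly the failure of Poincar\'e duality over
$\Z$, together with its reading in terms of Bernstein polynomials.

Part \ref{partrap} gathers the facts that we use. The determinant is computed in
part \ref{partdet}, and the statements above are proved in part \ref{partproof}.
We end with some consequences and with the limits of these results.

\section{Vanishing cycles and Morse groups} \label{partrap}

Let ${\cal M}$ be a regular holonomic ${\cal D}_X$-module and $g$ a holomorphic
function. The direct image of ${\cal M}$ by the graph of $g$ in $X\times\C_t$ has a
decreasing Kashiwara-Malgrange filtration $V$. We index it so that the eigenvalues
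of $\theta=\partial_tt$ on $\mathrm{gr}_V^j$ have real part in $[j,j+1[$. Then
$$\Psi_g{\cal M}=\mathrm{gr}^1_V,\quad \Phi_g{\cal M}=\mathrm{gr}^0_V,\quad
\can=\partial_t,\quad \var=t\circ\frac{e^{-2i\pi\theta}-1}{\theta},\quad
T=e^{-2i\pi\theta}.$$
Both composites of $\can$ and $\var$ are equal to $T-1$. A subscript $\lambda$
denotes the generalized eigenspace of $T$ for the eigenvalue $\lambda$.

On constructible complexes of $A$-modules, $\psi_g$ and $\phi_g$ denote the nearby
and vanishing cycles, shifted by $-1$ and extended by zero to $X$. We use the
following five facts. For (a), (d), (e), see \cite{KS}, \cite{Sch}. For (b), (c),
see \cite{K2}, \cite{Mal}, \cite{Me} and \cite{Sa1}, Proposition 3.4.12.

\stl

{\bf (a)} If $i$ is the inclusion of $g^{-1}(0)$, there are natural distinguished
triangles
$$i_*i^*K[-1]\to\psi_gK\xrightarrow{\can}\phi_gK\xrightarrow{+1},\qquad
\phi_gK\xrightarrow{\var}\psi_gK\to i_*i^!K[1]\xrightarrow{+1},$$
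and both composites of $\can$ and $\var$ are $T-1$. Over a field, $\psi_g$ and
$\phi_g$ are exact functors on perverse sheaves.

\stl

{\bf (b)} The de Rham functor, normalized by $DR({\cal O}_X)=\C_X[n]$, carries
$(\Psi_g,\Phi_g,\can,\var)$ to $(\psi_g,\phi_g,\can,\var)$, functorially in
${\cal M}$.

\stl

{\bf (c)} Assume that ${\cal M}_x={\cal D}m$ has no $g$-torsion. Put
$$Q={\cal D}[s]mg^s/{\cal D}[s]mg^{s+1}=\textstyle\bigoplus_\alpha Q_\alpha,$$
where the $Q_\alpha$ are the generalized eigenspaces of $s$. The minimal
polynomial of $s$ on $Q$ is the Bernstein polynomial $b_g(m,s)$. The module
$(\Psi_{g,\lambda}{\cal M})_x$ has a finite $T$-stable filtration whose graded
pieces are the $Q_\alpha$ such that $e^{2i\pi\alpha}=\lambda$, with $T$ acting as
$e^{2i\pi s}$. It is induced by the submodules ${\cal D}[s]mg^{s+j}$, $j\in\Z$.

\stl

{\bf (d)} Only finitely many complexes over $\Z$ and germs $S$ occur at a time.
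We replace $X$ by a small ball with a finite Whitney stratification adapted to
them. We may assume that the strata are connected, and that their closures are
analytic, contain $x$ and are irreducible at $x$.

Let $S$ be the closure of a stratum. Choose a point $y$ of this stratum, a normal
slice $N$ at $y$, and a function $\xi$ on $N$ which vanishes at $y$ and has a
generic differential there. Put
$$\mu_S(K)=\big(\phi_\xi(K|_N[-\dim S])\big)_y,\qquad
\mu_S({\cal M})=\mu_S(DR\,{\cal M}).$$
Up to isomorphism, this triangulated functor does not depend on the choices. Over
a field, it sends perverse sheaves to finite dimensional vector spaces placed in
degree $0$, so it is exact on them. The support of $K$ is the union of the $S$
such that $\mu_S(K)\neq0$. Note that by (b), $\mu_S({\cal M})$ is the vector space
which corresponds to the ${\cal D}_N$-module $\Phi_\xi({\cal M}|_N)$, supported at
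$y$.

\stl

{\bf (e)} On constructible complexes, the functors $\psi_g$, $\phi_g$, $i^*$, $i^!$,
$\mu_S$ and the morphisms in (a) commute with $\otimes^L_\Z k$, for any field $k$.

\stl

The following lemma is well known (compare \cite{Ma2}, \cite{Ma3}).

\begin{lemm} \label{lemfree}
Let $K$ be a bounded constructible complex over $\Z$ such that
$K\otimes^L\F_\ell$ is perverse for every prime $\ell$. Then $\mu_S(K)$ is a free
abelian group of finite rank, placed in degree $0$.
\end{lemm}

\begin{demo}
The groups $H^j(\mu_S(K))$ are finitely generated. By (d) and (e),
$\mu_S(K)\otimes^L\F_\ell$ has cohomology in degree $0$ only. Any $\ell$-torsion in
$H^j(\mu_S(K))$ would contribute to both degrees $j-1$ and $j$. So these groups are
free, and they vanish for $j\neq0$.
\end{demo}

\section{The complex ${\cal C}_h$ and the numbers $D_S(h)$} \label{partdet}

We first recall Cayley's determinant (\cite{GKZ}, Appendix A). Let $(C,\partial)$
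be a bounded exact complex of finite dimensional vector spaces with given bases.
Choose a family $e^j$ in $C^j$ such that $\partial e^j$ is a basis of
$\partial C^j$. Then $(\partial e^{j-1},e^j)$ is a basis of $C^j$. Let $a_j$ be its
determinant with respect to the given basis. The number
$$|\det C|=\prod_j|a_j|^{(-1)^{j+1}}$$
does not depend on the $e^j$.

Assume that $C$ and its bases come from a complex $C_\Z$ of free abelian groups.
We may take for $e^j$ a basis of a complement of $\ker\partial$ in $C^j_\Z$. Then
$|a_j|$ is the order of $H^j(C_\Z)$, so that
\begin{equation} \label{eqdet}
|\det C|=\prod_j\big(\#H^j(C_\Z)\big)^{(-1)^{j+1}}.
\end{equation}
In general, torsion in different degrees may cancel in this product. We shall see
that this does not happen for ${\cal C}_h$.

\begin{lemm} \label{lemsplice}
In an abelian category, consider two exact sequences
$$0\to K\xrightarrow{\iota}E^0\xrightarrow{u}\cdots\xrightarrow{u}E^p\to0,\qquad
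0\to E^p\xrightarrow{v}\cdots\xrightarrow{v}E^0\xrightarrow{\pi}K'\to0.$$
Let $C$ be the complex formed from them as in $(\ref{eqC})$. Then
$H^0(C)\cong\ker\pi\iota$, $H^1(C)\cong\mathrm{coker}\,\pi\iota$, and $H^j(C)=0$ for
$j\neq0,1$.
\end{lemm}

\begin{demo}
The last assertion is clear. The morphism $v$ identifies $H^0(C)$ with
$vE^1\cap\iota K\cong\ker\pi\iota$. The morphism $u$ identifies
$E^0/(\iota K+vE^1)\cong\mathrm{coker}\,\pi\iota$ with $uE^0/uvE^1=H^1(C)$.
\end{demo}

Define $P^r_A$, $u$ and $v$ in the same way as ${\cal M}^r$, $u$ and $v$, starting
from $A_X[n]$ and using $\psi$, $\phi$. The morphisms $\can$ attached to different
indices commute by naturality, and so do the morphisms $\var$. Hence $u^2=v^2=0$.

Let $\omega_Y$ be the topological dualizing complex of $Y$ over $A$. The group
$\mathrm{Hom}(A_Y[d],\omega_Y[-d])$ is the Borel-Moore homology group
$H^{BM}_{2d}(Y,A)$. Thus the fundamental class is a morphism
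$$c_Y:A_Y[d]\longrightarrow\omega_Y[-d].$$

\begin{prop} \label{propres}
There are morphisms $\iota:A_Y[d]\to P^0_A$ and $\pi:P^0_A\to\omega_Y[-d]$,
compatible with extension of scalars, such that $\pi\iota=\pm c_Y$. When $A$ is a
field, the sequences
$$0\to A_Y[d]\xrightarrow{\iota}P^0_A\xrightarrow{u}\cdots\xrightarrow{u}P^p_A\to0,$$
$$0\to P^p_A\xrightarrow{v}\cdots\xrightarrow{v}P^0_A\xrightarrow{\pi}\omega_Y[-d]\to0$$
are exact sequences of perverse sheaves.
\end{prop}

\begin{demo}
The zero set $Y_j$ of $h_1,\ldots,h_j$ has dimension $n-j$. Put
$K_j=A_{Y_j}[n-j]$ and $K'_j=\omega_{Y_j}[j-n]$, so that $K_0=K'_0=A_X[n]$. By (a),
we have triangles
\begin{equation} \label{eqtri}
K_j\to\psi_{h_j}K_{j-1}\xrightarrow{\can}\phi_{h_j}K_{j-1},\qquad
\phi_{h_j}K'_{j-1}\xrightarrow{\var}\psi_{h_j}K'_{j-1}\to K'_j .
\end{equation}
By induction on $j$, they give morphisms
$K_j\to\psi_{h_j}\cdots\psi_{h_1}K_0\to K'_j$. For $j=p$, these are $\iota$ and $\pi$.

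Assume that $A$ is a field and that $K_{j-1}$ is perverse. By the first triangle,
$K_j$ has no perverse cohomology in negative degrees. It has none in positive
degrees, because $\dim Y_j=n-j$. So $K_j$ is perverse, and so is its Verdier dual
$K'_j$. All the triangles (\ref{eqtri}) are therefore short exact sequences of
perverse sheaves.

Let $U_j$ be the complex with differential $u$ attached to $h_1,\ldots,h_j$. It is
the total complex of $\can:\psi_{h_j}U_{j-1}\to\phi_{h_j}U_{j-1}$. Assume that
$U_{j-1}$ is a right resolution of $K_{j-1}$. Since $\psi_{h_j}$ and $\phi_{h_j}$ are
exact, $U_j$ is quasi-isomorphic to
$[\psi_{h_j}K_{j-1}\to\phi_{h_j}K_{j-1}]$. Hence it is a right resolution of $K_j$.
This proves that the first sequence is exact. The same induction with $\var$ and
$K'_j$ applies to the second.

It remains to compute $\pi\iota$, and we may take $A=\Z$. As $Y$ is reduced, $h$ is
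a submersion at each smooth point of $Y$. Near such a point, all the vanishing
cycles in (\ref{eqtri}) are zero, so $\iota$ and $\pi$ are isomorphisms. Thus
$\pi\iota=\pm c_Y$ there. The sign does not depend on the point, since all these
germs of $(X,h)$ are analytically isomorphic. Finally, a class in
$H^{BM}_{2d}(Y,\Z)$ is determined by its restriction to the smooth locus.
\end{demo}

\begin{prop} \label{propdet}
For $A=\Z$, the map $\mu_S(c_Y)$ is a morphism between free abelian groups of the
same finite rank, and
$$D_S(h)=|\det\mu_S(c_Y)|.$$
\end{prop}

\begin{demo}
By Lemma \ref{lemfree} and Proposition \ref{propres}, the groups
$$K=\mu_S(\Z_Y[d]),\qquad E^r=\mu_S(P^r_\Z),\qquad K'=\mu_S(\omega_Y[-d])$$
are free of finite rank. They form two complexes as in Lemma \ref{lemsplice}. By
(d) and (e), these complexes are exact modulo every prime, so they are exact. In
particular, $K$ and $K'$ both have rank $\sum_r(-1)^r\,\mathrm{rk}\,E^r$.

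Let $C_\Z$ be the complex obtained by joining them. Its only cohomology groups are
the kernel of $\mu_S(c_Y)$ in degree $0$ and its cokernel in degree $1$. By (b) and
(e), there are isomorphisms $E^r\otimes\C\cong\mu_S({\cal M}^r)$ which commute with
$u$ and $v$. So $\mu_S({\cal C}_h)$ is exact if and only if
$\det\mu_S(c_Y)\neq0$. In that case, since $D_S(h)$ does not depend on the bases, we
may compute it with bases of the groups $E^r$. Formula (\ref{eqdet}) gives
$D_S(h)=\#\,\mathrm{coker}\,\mu_S(c_Y)=|\det\mu_S(c_Y)|$.
\end{demo}

\begin{rema}{\em
Other usual conventions multiply $\var$ by a sign or by a power of $T$. This does
not affect $D_S(h)$, because these automorphisms preserve the groups $E^r$.}
\end{rema}

\begin{exem}{\em \label{exA}
Let $h_1=x_1x_2-x_3x_4$ and $h_2=x_4-x_3^m$ in $\C^4$, with $m\geq1$. Only
$S=\{0\}$ contributes. We have ${\cal M}_{\{1\}}=0$, and
$\mu_S({\cal M}_{\{1,2\}})=\C$. Put $E=\mu_S({\cal M}_{\{2\}})$, and let $T_1$, $T_2$
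be the two monodromies on $E$. The complex is
$$\C\xrightarrow{\ v\ }E\xrightarrow{\ T_2-1\ }E\xrightarrow{\ u\ }\C,$$
where $v$ is injective, $u$ is surjective and $vu=T_1-1$.

The Milnor fibre of $h_2$ on $h_1^{-1}(0)$ is $x_1x_2=x_3(x_3^m+t)$. So $T_2$ has
characteristic polynomial $z^m-1$ on $\ker u$. Its eigenvalues $\lambda\neq1$
contribute $\prod|1-\lambda|=m$ to the determinant. The unipotent part of $E$ has
dimension $2$. Weighted homogeneity gives $T_1^{m+1}T_2^m=1$, so
$T_2-1=-\frac{m+1}{m}\,vu$ on this part, which contributes $(m+1)/m$. Hence
$D(h)=m+1$, as expected for the surface singularity $A_m$.

Here the roots of $b_{h_1}(s)$ and $b_{h_2}(\delta_{h_1},s)$ all lie in
$\frac1m\Z$. No prime factor of $D(h)$ divides any of their denominators.}
\end{exem}

\section{The proofs} \label{partproof}

We begin with the topological step. For hypersurfaces whose singular locus has
codimension at least $3$, it is part of \cite{Ma1}, Theorem 2.5.

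\begin{lemm} \label{lemtop}
A local complete intersection of pure dimension $d\neq2$ is a topological manifold
if and only if it is an $\F_\ell$-homology manifold for every prime $\ell$.
\end{lemm}

\begin{demo}
The condition is clearly necessary. Assume that it holds. The local homology groups
are finitely generated, so the space is a $\Z$-homology manifold by the universal
coefficient theorem. If $d=1$, it has one branch at each point, and its
normalization is a homeomorphism.

Let $d\geq3$. The space can be triangulated (\cite{Lo}). The simplicial link of a
vertex has the homotopy type of the link of the singularity at this point. For a
complete intersection with arbitrary singularities, the latter is
$(d-2)$-connected (\cite{Ha1}; see \cite{Mi}, Theorem 5.2, for hypersurfaces). Now
we apply the theorem of Cannon and Edwards: a triangulated $\Z$-homology manifold
of real dimension at least $5$, in which every vertex has a simply connected link,
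is a topological manifold (\cite{Ca}, \cite{Ed}; see also \cite{GS}, Theorem 1.5).
\end{demo}

\begin{demo}[Proof of Theorem \ref{thB}]
Assertion 1 follows from Proposition \ref{propdet}.

Let $k$ be a field. The stalk ${\cal H}^{-j}(\omega_Y)_y$ is $H_j(Y,Y-\{y\};k)$. The
germ of the fundamental class is nonzero at every point, since smooth points are
dense. Hence an open subset of $Y$ is a $k$-homology manifold if and only if $c_Y$
is an isomorphism over $k$ on this subset. By (d), (e) and Proposition
\ref{propdet}, the support of the cone of $c_Y$ over $k$ is the union of the $S$
such that $D_S(h)=0$ in $k$. This proves assertion 2.

When $k$ runs through the fields $\F_\ell$, the union of these supports is the union
of the finitely many $S$ such that $D_S(h)\neq1$. Assertion 3 follows by Lemma
\ref{lemtop}.

If the singularity is isolated, the cone of $c_Y$ over $\Z$ is supported at $x$. So
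$D_S(h)=1$ for $S\neq\{x\}$, and the cokernel of $\mu_{\{x\}}(c_Y)$ is the stalk
cohomology of this cone in degree $0$. This group is
$H_d(Y,Y-\{x\};\Z)=\tilde H_{d-1}(L,\Z)$, which gives assertion 4.
\end{demo}

We now relate these determinants to Bernstein polynomials. In the rest of this
part, $Y$ is the reduced complete intersection defined by $(h,f)$, of dimension
$d$, and $Z=h^{-1}(0)$. We allow $p=0$, in which case $Z=X$,
${\cal R}_h={\cal O}$ and $\delta_h=1$.

Assume that $Z$ is a homology manifold over a field $k$, and put $K=k_Z[d+1]$.
Then $c_Z$ identifies $K$ with its dual. So (\ref{eqtri}) gives exact sequences
\begin{equation} \label{eqrel}
\begin{array}{c}
0\to k_Y[d]\xrightarrow{\ \iota\ }\psi_fK\xrightarrow{\can}\phi_fK\to0,\\[1mm]
0\to\phi_fK\xrightarrow{\var}\psi_fK\xrightarrow{\ \pi\ }\omega_Y[-d]\to0 .
\end{array}
\end{equation}
As before, restriction to the smooth locus of $Y$ shows that $\pi\iota=\pm c_Y$.

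For $p=0$, the next lemma is due to M. Saito (\cite{Sa2}).

\begin{lemm} \label{lemeig}
Assume that $(Z,x)$ is a $\Q$-homology manifold. The eigenvalues of $T$ on
$\Phi_f{\cal R}_h$ are the numbers $e^{2i\pi\alpha}$, where $\alpha$ runs through
the roots of $\tilde b_f(\delta_h,s)$.
\end{lemm}

\begin{demo}
A $\Q$-homology manifold is locally irreducible, and its shifted constant sheaf is
its intersection complex (see \cite{Ma1}, \S1). So ${\cal R}_h$ is simple, it is
generated by $\delta_h$, and its de Rham complex is $K=\C_Z[d+1]$. For
$\lambda\neq1$, we have $\Phi_{f,\lambda}\cong\Psi_{f,\lambda}$, and the assertion
follows from (c). It remains to show that $\Phi_{f,1}{\cal R}_h=0$ if and only if
$-1$ is the only integral root of $b_f(\delta_h,s)$ and is a simple root.

If this last condition holds, then $T=1$ on $\Psi_{f,1}{\cal R}_h$ by (c). Thus
$\var\circ\can=0$ on this module. By (\ref{eqrel}), $\can$ is surjective and $\var$
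is injective. Hence $\Phi_{f,1}{\cal R}_h=0$.

Conversely, assume that $\Phi_{f,1}{\cal R}_h=0$. The unipotent part of
(\ref{eqrel}) gives $\C_Y[d]\cong\psi_{f,1}K\cong\omega_Y[-d]$. So $(Y,x)$ is a
$\Q$-homology manifold, and $\Psi_{f,1}{\cal R}_h$ is simple. By (c), there is
exactly one integer $\alpha$ such that $Q_\alpha\neq0$, and $Q_\alpha$ is simple.
The nilpotent endomorphism $s-\alpha$ of $Q_\alpha$ is then zero. Finally
$\alpha=-1$, since $s+1$ divides $b_f(\delta_h,s)$.
\end{demo}

\begin{demo}[Proof of Proposition \ref{proprel}]
Apply Lemma \ref{lemsplice} to (\ref{eqrel}) with $k=\F_\ell$. We see that $Y$ is
an $\F_\ell$-homology manifold if and only if $\can\circ\var=T-1$ is invertible on
$\phi_f(k_Z[d+1])$.

Put $F=\phi_f(\Z_Z[d+1])$. Since $Z$ is a complete intersection, $F$ is perverse
modulo every prime. So the groups $\mu_S(F)$ are free, by Lemma \ref{lemfree}. Let
$\Delta_S\in\Z[z]$ be the characteristic polynomial of $T$ on $\mu_S(F)$. By (d)
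and (e), the condition above means that $\ell$ divides none of the integers
$\Delta_S(1)$.

By (d) applied to the kernels of $T-\lambda$, the roots of the polynomials
$\Delta_S$ are the eigenvalues of $T$ on the germ of $F\otimes\C$. They are roots of
unity by the monodromy theorem (\cite{Le}). By the universal coefficient theorem,
$Z$ is a $\Q$-homology manifold, so Lemma \ref{lemeig} applies. Hence the
irreducible factors of $\prod_S\Delta_S$ are exactly the cyclotomic polynomials
$\chi_m$, where $m$ runs through the denominators of the roots of
$\tilde b_f(\delta_h,s)$. Now
$$\chi_m(1)=\left\{\begin{array}{ll}0&\mbox{if }m=1,\\
q&\mbox{if }m>1\mbox{ is a power of a prime }q,\\
1&\mbox{otherwise.}\end{array}\right.$$
So $\ell$ divides some $\Delta_S(1)$ if and only if some root lies in $\Z[1/\ell]$.
\end{demo}

\begin{demo}[Proof of Theorem \ref{thA}]
Assertion 1 is the case $p=0$ of Proposition \ref{proprel}. Assertion 2 follows from
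it and from Lemma \ref{lemtop}.
\end{demo}

\section{Some remarks}

- Dimension $2$ must be excluded from the statements about topological manifolds.
For $x_1^2+x_2^3+x_3^5$, all the roots of $\tilde b_f(s)$ have denominator $30$, but
the link is the Poincar\'e homology sphere. By Theorem \ref{thA}, the same equation
defines a topological manifold in $\C^4$. This is an instance of the double
suspension theorem.

\stl

- By Theorem \ref{thA}, the set of primes $\ell$ such that $\tilde b_f(s)$ has a
root in $\Z[1/\ell]$ depends only on the abstract homeomorphism type of the germ
$(Y,x)$.

\stl

- The polynomial $b_Y(s)$ of \cite{BMS} cannot take the place of $b_f(s)$ in
Theorem \ref{thA}. The product of two ordinary cusps in $\C^2\times\C^2$ is a
topological manifold. Its log canonical threshold is $5/6+5/6$, so $b_Y(s)$ has the
root $-5/3\in\Z[1/3]$.

\stl

- The prime $2$ carries information about real points.

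\begin{coro}
Let $f$ be a real analytic germ vanishing at the origin of $\R^n$, with reduced
complexification. Assume that $\tilde b_f(s)$ has no root in $\Z[1/2]$. Then, near
the origin, the real zero set of $f$ is an $\F_2$-homology manifold of dimension
$n-1$, and $f$ takes both signs near each of its zeros.
\end{coro}

\begin{demo}
The eigenvalues on the vanishing cycles of $f-z^2$ are the opposites of those of
$f$. By Lemma \ref{lemeig} and Theorem \ref{thA}, both $f$ and $f-z^2$ define
complex $\F_2$-homology manifolds. By Smith's theorem, each component of the fixed
set of an involution of an $\F_2$-homology manifold is again an $\F_2$-homology
manifold (\cite{Bre}, \S V.16). This applies to the two real zero sets.

Suppose that $f\geq0$ near a real zero $y$. The real zero set of $f-z^2$ is then
the union of the graphs of $\pm\sqrt f$. These give two independent local homology
classes of degree $n$ at $(y,0)$, which is impossible. The same argument applies to
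$-f$. So the zero set of $f$ separates every small neighbourhood of $y$, and it has
dimension $n-1$ at $y$.
\end{demo}

- We have not treated spaces which are not complete intersections. For these, the
shifted constant sheaf need not be perverse modulo $\ell$, and torsion may cancel
in (\ref{eqdet}). Is there a criterion like Theorem \ref{thB} for an arbitrary
complex space? We do not know.

\end{document}
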